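\documentclass[a4paper,11pt,leqno,twoside]{article}

\usepackage{amsmath, amsthm, amssymb}

\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\pf}{\mathrm{pf}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ZSS}{Z_{\mathrm{SS}}}
\newcommand{\rSS}{\rho_{\mathrm{SS}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title{\bfseries Shifted Schur measure, Cauchy identity \\ and Schur's pfaffian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setlength{\baselineskip}{15pt}
\maketitle

\begin{abstract}
We give a short proof of Matsumoto's pfaffian formula for the correlation function
of the shifted Schur measure.
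Prescribing $l$ parts of a random strict partition amounts to adjoining $l$ variables
to each of the two alphabets.
The Cauchy identity then sums over the remaining parts,
and the result is the product in Schur's pfaffian identity.
Neither a Fock space nor a matrix inversion is needed.
We also include a brief proof of the expansion of a power of a pfaffian in $\alpha$-pfaffians.

\par\noindent
\textbf{2020 Mathematics Subject Classification}: Primary 05E05, Secondary 15A15, 60G55
\par\noindent
\textbf{Key Words}:
shifted Schur measure, Schur $Q$-function, Cauchy identity,
pfaffian point process, $\alpha$-pfaffian.
\end{abstract}

%
\section{Introduction}
%

Let $\cD$ denote the set of strict partitions, and write $\ell(\lambda)$ for the number of parts of $\lambda$.
For two alphabets $u=(u_1,u_2,\dots)$ and $v=(v_1,v_2,\dots)$,
the Schur $Q$-functions satisfy the Cauchy identity (\cite[III.8]{Mac})
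\begin{equation} \label{Cauchy}
\sum_{\mu \in \cD} 2^{-\ell(\mu)} Q_\mu(u) Q_\mu(v)
= \prod_{i,j} \frac{1+u_i v_j}{1-u_i v_j} =: \ZSS .
\end{equation}
The terms of this sum, divided by $\ZSS$, form the shifted Schur measure of Tracy and Widom \cite{TW}.
Its correlation function is
$$
\rSS(\lambda) = \frac{1}{\ZSS} \sum_{\nu \in \cD,\ \nu \supset \lambda} 2^{-\ell(\nu)} Q_\nu(u) Q_\nu(v)
\qquad (\lambda \in \cD),
$$
where $\nu \supset \lambda$ says that every part of $\lambda$ is a part of $\nu$.
Matsumoto showed that $\rSS(\lambda)$ is a pfaffian with an explicit kernel,
see \cite[Theorem 3.1]{M1} and \cite[Theorem 4.1]{M2}.

We know of two kinds of proof.
The one in \cite{M1} follows Okounkov's treatment of the Schur measure \cite{O}.
It constructs fermions and a Heisenberg algebra on a Fock space,
identifies $Q_\lambda$ with a matrix element of a vertex operator,
commutes the operators, and applies Wick's theorem.
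The same route is taken in \cite{Vu}, \cite{WL} and recently in \cite{AK}.
The shortest account known to us, in \cite{WL},
rests on the boson--fermion correspondence of type $B_\infty$.
The proof in \cite{M2} follows Borodin and Rains \cite{BR}.
It uses Nimmo's formula, conditional pfaffian point processes, the minor summation formula,
the explicit inverse of a matrix of Cauchy type, and a residue calculation.

The main aim of this note is to prove the formula (Theorem \ref{THM-SS}) without these tools.
Since $Q$-functions are alternating in their indices,
the sum over $\nu \supset \lambda$ is an \emph{unrestricted} sum over the concatenations $(\lambda,\mu)$, $\mu \in \cD$.
The generating function of $Q_{(\lambda,\mu)}$ with respect to $\lambda$
is $Q_\mu$ in a larger alphabet, up to a factor independent of $\mu$.
Hence the sum over $\mu$ is \eqref{Cauchy} once more.
Apart from \eqref{Cauchy}, which is needed to normalize the measure,
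we quote only Schur's evaluation \eqref{SchurPf} of a pfaffian, on which both earlier proofs also depend.

The individual ingredients are known.
Lemma \ref{Lem-Pf} is classical for $Q$-functions (\cite{S}, \cite[III.8]{Mac}).
Lemma \ref{Lem-Add} is an iterated form of Jing's vertex operator identity \cite{J}
(see also \cite[\S 4.2]{GJ}), although it needs no operators.
The product reached in Proposition \ref{Prop-G} is the one which the fermionic calculation also produces.
For the Schur process and its pfaffian version, Aggarwal \cite{A} and Ghosal \cite{G}
likewise obtain correlation functions from a product formula for the partition function,
by means of Macdonald difference operators.
What we have not found in the literature is the passage through \eqref{Concat},
which lets the Cauchy identity do the whole summation.

A second, smaller aim is to give a brief proof of the other principal identity of \cite{M2},
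the expansion of a power of a pfaffian in $\alpha$-pfaffians.
This is done in Section \ref{Sec-Alpha}, which is independent of the rest.

%
\section{$Q$-functions indexed by integer sequences}
%

%
\subsection{Basic facts}
%

We regard $u$ and $v$ as formal variables and write
$$
Q_u(z) = \prod_j \frac{1+u_j z}{1-u_j z}, \qquad
\Delta(z_1,\dots,z_n) = \prod_{1 \leq i<j \leq n} \frac{1-z_j/z_i}{1+z_j/z_i},
$$
where each factor of $\Delta$ is expanded in non-negative powers of $z_j/z_i$.
Schur's identity (\cite{S}, \cite[III.8, Ex.~5]{Mac}) states that
\begin{equation} \label{SchurPf}
\Delta(z_1,\dots,z_n) = \pf \big( \Delta(z_i,z_j) \big)_{1 \leq i<j \leq n}
\qquad \text{for even $n$}.
\end{equation}
Here a skew-symmetric matrix is specified by its entries above the diagonal.

Let $F(z)$ be a power series in $u,v$ whose coefficients are Laurent polynomials in $z$.
For $a=(a_1,\dots,a_n) \in \bZ^n$ we set
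$$
F_a = [z_1^{a_1} \cdots z_n^{a_n}] \ F(z_1) \cdots F(z_n) \, \Delta(z_1,\dots,z_n),
$$
where the bracket extracts a coefficient.
For $F=Q_u$ we write $Q_a(u)$ instead of $F_a$.
When $a$ is a strict partition, this is the definition of the Schur $Q$-function used in \cite{M2}.
Setting $z_{n+1}=0$ in the generating function shows that $Q_{(a,0)}(u)=Q_a(u)$.

%
\subsection{Two lemmas}
%

\begin{lem} \label{Lem-Pf}
Suppose that $F(z)F(-z)=1$. Then
\begin{align}
F_{(r,s)} + F_{(s,r)} &= 2(-1)^r \delta_{r+s,0} && \text{for $r,s \in \bZ$}, \label{Skew} \\
F_a &= \pf \big( F_{(a_i,a_j)} \big)_{1 \leq i<j \leq n} && \text{for $a \in \bZ^n$, $n$ even}. \label{FPf}
\end{align}
In particular, $Q_a(u)$ is an alternating function of positive integers $a_1,\dots,a_n$, for every $n$.
\end{lem}

\begin{proof}
Write $F(z)=\sum_k f_k z^k$.
Since $\Delta(z,w)+\Delta(w,z) = 2\sum_{k \in \bZ} (-w/z)^k$, the left side of \eqref{Skew} equals
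$$
2 \sum_{k \in \bZ} (-1)^k f_{r+k} f_{s-k} = 2(-1)^r [z^{r+s}] F(-z)F(z) = 2(-1)^r \delta_{r+s,0}.
$$
For \eqref{FPf}, multiply \eqref{SchurPf} by $F(z_1)\cdots F(z_n)$ and extract the coefficient,
noting that the factors in a term of the pfaffian involve disjoint pairs of variables.

For the last claim take $F=Q_u$, and append a zero to $a$ if $n$ is odd.
By \eqref{Skew}, permuting the positive entries of $a$ permutes the rows and columns of the matrix in \eqref{FPf}
simultaneously. This multiplies the pfaffian by the sign of the permutation.
\end{proof}

For $z=(z_1,\dots,z_l)$, let $u \cup (-1/z)$ be the alphabet $u$
with the $l$ further letters $-1/z_1,\dots,-1/z_l$.
We denote by $(a,\mu)$ the concatenation of two sequences $a$ and $\mu$.

\begin{lem} \label{Lem-Add}
For every $\mu \in \cD$,
$$
\sum_{a \in \bZ^l} Q_{(a,\mu)}(u) \, z^a
= \Delta(z) \prod_{i=1}^l Q_u(z_i) \cdot Q_\mu \big( u \cup (-1/z) \big).
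$$
\end{lem}

\begin{proof}
Let $x=(x_1,\dots,x_{\ell(\mu)})$.
The factors of $\Delta(z,x)$ which join $x_j$ to the variables $z_i$ combine with $Q_u(x_j)$ to give
$$
Q_u(x_j) \prod_{i=1}^l \frac{1-x_j/z_i}{1+x_j/z_i} = Q_{u \cup (-1/z)}(x_j).
$$
Therefore
$$
\Delta(z,x) \prod_i Q_u(z_i) \prod_j Q_u(x_j)
= \Delta(z) \prod_i Q_u(z_i) \cdot \Delta(x) \prod_j Q_{u \cup (-1/z)}(x_j).
$$
Now take the coefficient of $x^\mu$.
\end{proof}

%
\section{Correlation function of the shifted Schur measure}
%

%
\subsection{Statement of the theorem}
%

Since $Q_u(z)Q_u(-z)=1$, the two series
$$
G(z) = Q_u(z) Q_v(-1/z) = \frac{Q_u(z)}{Q_v(z^{-1})}, \qquad
H(z) = G(-1/z) = \frac{Q_v(z)}{Q_u(z^{-1})}
$$
satisfy the hypothesis of Lemma \ref{Lem-Pf}.

\begin{thm}[\cite{M1,M2}] \label{THM-SS}
For $r,s \geq 1$, let $\cK(r,s) = (\cK_{ij}(r,s))_{i,j \in \{0,1\}}$ be the $2$ by $2$ matrix with entries
\begin{align*}
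\cK_{00}(r,s) &= \frac12 [z^r w^s] \, G(z) G(w) \frac{z-w}{z+w}, \\
\cK_{01}(r,s) = -\cK_{10}(s,r) &= \frac12 [z^r w^s] \, G(z) H(w) \frac{zw+1}{zw-1}, \\
\cK_{11}(r,s) &= \frac12 [z^r w^s] \, H(z) H(w) \frac{w-z}{w+z},
\end{align*}
where
$$
\frac{z-w}{z+w} = -\frac{w-z}{w+z} = 1+2\sum_{k \geq 1} (-w/z)^k, \qquad
\frac{zw+1}{zw-1} = 1+2\sum_{k \geq 1} (zw)^{-k}.
$$
Then every $\lambda=(\lambda_1,\dots,\lambda_l) \in \cD$ satisfies
$$
\rSS(\lambda) = \pf \big( \cK(\lambda_i,\lambda_j) \big)_{1 \leq i,j \leq l}.
$$
\end{thm}

\begin{remark}
In the arXiv version of \cite[Theorem 4.1]{M2}, the fraction $\frac{zw+1}{zw-1}$
is expanded as $-(1+2\sum_{k \geq 1} (zw)^k)$.
This is a misprint: at $u=v=0$ it would give $\rSS((r))=-1$ instead of $0$.
The expansion above agrees with \cite[Theorem 3.1]{M1},
and it is the one which yields the sum of residues in \cite[\S 4.4]{M2}.
The statement is otherwise unchanged.
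\qed
\end{remark}

%
\subsection{Proof of Theorem \ref{THM-SS}: summation}
%

\begin{prop} \label{Prop-G}
For $\lambda=(\lambda_1,\dots,\lambda_l) \in \cD$ and $|\lambda|=\lambda_1+\cdots+\lambda_l$,
$$
\rSS(\lambda) = 2^{-l} (-1)^{|\lambda|} \, G_{(\lambda_1,\dots,\lambda_l,-\lambda_l,\dots,-\lambda_1)}.
$$
\end{prop}

\begin{proof}
Let $\mu \in \cD$.
By Lemma \ref{Lem-Pf}, $Q_{(\lambda,\mu)}$ vanishes if $\lambda$ and $\mu$ have a common part.
Otherwise it equals $\pm Q_\nu$, where $\nu$ is the decreasing rearrangement of $(\lambda,\mu)$,
and the sign is the same for $u$ and for $v$.
Each $\nu \supset \lambda$ arises exactly once, so
\begin{equation} \label{Concat}
2^l \ZSS \, \rSS(\lambda) = \sum_{\mu \in \cD} 2^{-\ell(\mu)} Q_{(\lambda,\mu)}(u) \, Q_{(\lambda,\mu)}(v).
\end{equation}
By Lemma \ref{Lem-Add}, this is the coefficient of $z^\lambda w^\lambda$ in
$$
\Delta(z) \Delta(w) \prod_{i=1}^l Q_u(z_i) Q_v(w_i)
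\sum_{\mu \in \cD} 2^{-\ell(\mu)} Q_\mu \big( u \cup (-1/z) \big) \, Q_\mu \big( v \cup (-1/w) \big).
$$
The sum over $\mu$ is a power series in $u,v,1/z_i,1/w_i$.
The product is well defined, because in each factor the coefficient of a monomial in $u,v$
is a Laurent monomial times a power series in $z_{i+1}/z_i$, $w_{i+1}/w_i$, $1/z_l$ and $1/w_l$.
The Cauchy identity \eqref{Cauchy} for the enlarged alphabets evaluates the sum as
$$
\ZSS \prod_{i=1}^l Q_v(-1/z_i) \, Q_u(-1/w_i) \prod_{i,j=1}^l \frac{1+1/(z_i w_j)}{1-1/(z_i w_j)}.
$$
Substitute $w_j=-1/y_j$.
Then $Q_v(w_j)Q_u(-1/w_j)=G(y_j)$ and $\Delta(w)=\Delta(y_l,\dots,y_1)$,
while the double product becomes $\prod_{i,j} \Delta(z_i,y_j)$.
The whole series is thus
$$
\ZSS \prod_{i=1}^l G(z_i) G(y_i) \cdot \Delta(z_1,\dots,z_l,y_l,\dots,y_1).
$$
Since $w^\lambda = (-1)^{|\lambda|} y^{-\lambda}$, the proposition follows.
\end{proof}

%
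\subsection{Proof of Theorem \ref{THM-SS}: the kernel}
%

By Proposition \ref{Prop-G} and \eqref{FPf}, we have $\rSS(\lambda)=2^{-l}(-1)^{|\lambda|}\pf(M)$
for a skew-symmetric matrix $M$ with rows and columns labelled by
$\lambda_1,\dots,\lambda_l,-\lambda_l,\dots,-\lambda_1$.
For any parts $r,s$ of $\lambda$, its entries are
$$
M_{r,s}=G_{(r,s)}, \qquad M_{r,-s}=G_{(r,-s)}, \qquad M_{-r,-s}=G_{(-r,-s)}.
$$
The second equality holds because the positive labels come first,
and the other two hold also on and below the diagonal by \eqref{Skew}.

Reorder the labels as $\lambda_1,-\lambda_1,\dots,\lambda_l,-\lambda_l$.
This permutation is even, since it moves $-\lambda_1,-\lambda_2,\dots$ in turn past an even number of labels.
Next absorb the factor $2^{-l}(-1)^{|\lambda|}$ into the pfaffian,
by halving the matrix and multiplying each row and column labelled $-r$ by $(-1)^r$.
The three kinds of entries become
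\begin{align*}
\tfrac12 G_{(r,s)} &= \cK_{00}(r,s), \\
\tfrac12 (-1)^s G_{(r,-s)} &= \tfrac12 [z^r w^s] \, G(z) H(w) \Delta(z,-1/w) = \cK_{01}(r,s), \\
\tfrac12 (-1)^{r+s} G_{(-r,-s)} &= \tfrac12 [z^r w^s] \, H(z) H(w) \Delta(w,z)
= -\tfrac12 H_{(r,s)} = \cK_{11}(r,s).
\end{align*}
In the last line we used $\Delta(-1/z,-1/w)=\Delta(w,z)$, and \eqref{Skew} for $H$.
Theorem \ref{THM-SS} is proved.
\qed

\begin{remark}
The theorem is an identity of formal power series in two infinite alphabets.
It may be evaluated at any absolutely summable complex sequences with $|u_i|,|v_i|<1$.
Indeed, the $Q_\nu$ have non-negative coefficients, so the sum defining $\rSS$ is majorized by \eqref{Cauchy}
at $|u|,|v|$.
Likewise the coefficients of $G$ and $H$ are majorized by those of the series
$Q_{|u|}(z^{\pm1})Q_{|v|}(z^{\mp1})$, which converge at $z=1$.
\qed
\end{remark}

%
\section{Power of a pfaffian and $\alpha$-pfaffians} \label{Sec-Alpha}
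%

Divide a skew-symmetric matrix $B$ of size $2m$ into $2$ by $2$ blocks
$B(r,s)=(B_{ij}(r,s))_{i,j \in \bZ/2\bZ}$.
Matsumoto's $\alpha$-pfaffian \cite{M2} is
$$
\pf_\alpha(B) = \sum_{\sigma \in \fS_m} \alpha^{m-\nu(\sigma)}
\prod_{(k_1,\dots,k_r)} \frac12 \sum_{i_1,\dots,i_r \in \bZ/2\bZ} (-1)^{i_1+\cdots+i_r}
B_{i_1,i_2+1}(k_1,k_2) \cdots B_{i_r,i_1+1}(k_r,k_1),
$$
where the product runs over the cycles of $\sigma$ and $\nu(\sigma)$ is their number.
Let $B[s_1,\dots,s_k]$ be the matrix with blocks $B(s_i,s_j)$,
and let $J_m$ be the block diagonal matrix with $m$ blocks
$\left( \begin{smallmatrix} 0 & 1 \\ -1 & 0 \end{smallmatrix} \right)$.
The following is a pfaffian form of the expansion of Vere-Jones \cite{V} (see also \cite{ST}).

\begin{thm}[{\cite[Theorem 2.5]{M2}}] \label{THM-PfExp}
Let $\alpha \in \bC \setminus \{0\}$. If the operator norm of $\alpha z B$ is less than $1$, then
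$$
\pf(J_m-\alpha z B)^{-1/\alpha}
= \sum_{k=0}^\infty \frac{z^k}{k!} \sum_{1 \leq s_1,\dots,s_k \leq m} \pf_\alpha(B[s_1,\dots,s_k]),
$$
with the branch equal to $1$ at $z=0$.
When $-1/\alpha$ is a positive integer, this holds for all $z \in \bC$.
\end{thm}

We replace the count over conjugacy classes in \cite{M2} by an induction.
The device, repeated differentiation of a resolvent, is a standard one, and we claim no novelty for it.

\begin{proof}
For a matrix $R$ with $2$ by $2$ blocks $R(p,q)$, set
$$
W(R;s_1,\dots,s_k) = \sum_{\sigma \in \fS_k} \alpha^{k-\nu(\sigma)}
\prod_{(j_1,\dots,j_r)} \tfrac12 \tr \big( R(s_{j_1},s_{j_2}) \cdots R(s_{j_r},s_{j_1}) \big),
$$
the product again being over the cycles of $\sigma$.
The matrix $T=-J_mB$ has entries $T_{i+1,j}(p,q)=(-1)^i B_{ij}(p,q)$,
so $W(T;s_1,\dots,s_k)=\pf_\alpha(B[s_1,\dots,s_k])$.

For $t \in \bC^m$ near $0$, let $D=\mathrm{diag}(t_1,t_1,\dots,t_m,t_m)$ and
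$$
\Phi(t)=\det(I-\alpha DT)^{-1/(2\alpha)}, \qquad R=T(I-\alpha DT)^{-1}.
$$
Writing $\partial_s=\partial/\partial t_s$, we have
$$
\partial_s \Phi = \tfrac12 \tr \big( R(s,s) \big) \, \Phi, \qquad
\partial_s R(p,q) = \alpha R(p,s) R(s,q).
$$
Apply $\partial_{s_{k+1}}$ to a term of $\Phi \cdot W(R;s_1,\dots,s_k)$.
Differentiating $\Phi$ adjoins $k+1$ to $\sigma$ as a fixed point.
Differentiating a factor $R(s_j,s_{\sigma(j)})$ inserts $k+1$ into a cycle just after $j$, with an extra factor $\alpha$.
Every element of $\fS_{k+1}$ arises exactly once in this way, and so by induction
$$
\partial_{s_1} \cdots \partial_{s_k} \Phi = \Phi \cdot W(R;s_1,\dots,s_k).
$$
At $t=0$ we have $\Phi=1$ and $R=T$.
Hence the series in the theorem is the Taylor series of $\Phi(z,\dots,z)$.
This function equals $\pf(J_m-\alpha zB)^{-1/\alpha}$,
because $\pf(J_m-\alpha zB)^2=\det(I-\alpha zT)$ and $\pf(J_m)=1$.
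It extends holomorphically to the disc $\|\alpha zT\|=\|\alpha zB\|<1$,
and it is a polynomial when $-1/\alpha$ is a positive integer.
Both assertions follow.
\end{proof}

\end{document}
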